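\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide,hyperref}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\data}{\mathit{data}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Calder\'on--Zygmund estimate]{A short proof of the Calder\'on--Zygmund estimate for the parabolic double-phase system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Kim's Calder\'on--Zygmund estimate for the degenerate parabolic double-phase system, including the borderline exponent. One compactness argument replaces the comparison problems, and one family of intrinsic cylinders replaces the phase analysis. We use neither Gehring-type higher integrability nor fractional differentiability, and we need no positive lower bound on the modulating coefficient.
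\end{abstract}

\maketitle

\section{Introduction}

We study weak solutions of the system
\[
u_t-\dv\bigl(b(z)(|\na u|^{p-2}\na u+a(z)|\na u|^{q-2}\na u)\bigr)=-\dv\bigl(|F|^{p-2}F+a(z)|F|^{q-2}F\bigr),
\]
where $0\le a\in C^{\alpha,\alpha/2}$, $2\le p<q\le p+\frac{2\alpha}{n+2}$, and $b$ is a VMO function lying between two positive constants. With $H(z,s)=s^p+a(z)s^q$, Kim \cite{K} proved local and global estimates for the implication
\[
H(z,|F|)\in L^\sigma\quad\Longrightarrow\quad H(z,|\na u|)\in L^\sigma,\qquad 1<\sigma<\infty.
\]
Our purpose is to give a simpler proof.

The argument in \cite{K} separates $p$-intrinsic from $(p,q)$-intrinsic cylinders and solves three successive Dirichlet problems in each case. It applies the higher integrability theorem of \cite{KKM} both to $u$ and to comparison maps, extends a difference quotient estimate of \cite{Singer} to the borderline exponent, and ends with a covering argument in four cases. None of these steps is needed here. The only regularity theorem we quote is the gradient bound for constant coefficients, Theorem~\ref{lip}, which \cite{K} also uses.

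There are two observations. First, if the oscillations of the rescaled coefficients and the source terms tend to zero along a sequence of solutions, then the local energies converge. This requires only $q<p(n+2)/n$. Monotonicity then lets us compare the gradients with any \emph{bounded} field. Since the coefficients are frozen only on that field, no extra integrability of the gradients is required; see Proposition~\ref{comp}. Second, on a stopping time cylinder the oscillation of the rescaled coefficient $a$ is controlled by the energy in the cylinder, whatever the phase. Testing the system with $|u|^\kappa u$ and then with $u$ shows that this energy is small; see Lemma~\ref{decay}.

The local estimate is proved in Sections~\ref{sec3} and~\ref{sec4}. The last two sections deduce the global estimates by reflection and approximation, following the plan of \cite{K,KKS}.

Nonlinear Calder\'on--Zygmund theory goes back to \cite{I,DBM}, and the elliptic double-phase case is treated in \cite{CM,DFM}. The scheme of \cite{K} was carried over to $p<2$ in \cite{K2}. We borrow several ideas. The stopping time and level set method is due to Acerbi and Mingione \cite{AM}. Our cylinders are the $(p,q)$-intrinsic cylinders of \cite{KKM}, and the link between their energy and the oscillation of $a$ comes from \cite{KKM,K}. H\"ast\"o and Ok \cite{HO} use a single family of cylinders to prove higher integrability under generalized Orlicz growth. For approximation and compactness in gradient estimates, see \cite{CP,BW}. In the elliptic double-phase setting, \cite{BCM} replaces fractional estimates by a blow-up argument, although it still uses higher integrability. Passing from convergence of energies to convergence of gradients is the classical monotonicity method \cite{Lions}, and testing with powers of the solution is Moser's device. The mollifier bound in Lemma~\ref{identity} adapts an argument of Zhikov and of \cite{ELM}. Energy estimates that do not assume $\na u\in L^q$ were obtained in \cite{KKS} by Lipschitz truncation.

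\section{Notation and main results}

\subsection{Notations}
Points of $\RR^n\times\RR$ are written $z=(x,t)$, and $B_r(x)$ is the open ball. We set
\[
I_r(t)=(t-r^2,t+r^2),\qquad Q_r(z)=B_r(x)\times I_r(t),\qquad D_R=(-R,R)^n,\qquad C_R=D_R\times I_R,
\]
where a missing center is the origin. The mean of $g$ over $E$ is $g_E=\fint_Eg\,dz$, and $\|\cdot\|_s$ is the $L^s$ norm on the cylinder under consideration. Suprema of measurable functions are essential suprema. For $s\ge0$ and $\xi\in\RR^{Nn}$, let
\[
H(z,s)=s^p+a(z)s^q,\qquad \mA(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi.
\]

\subsection{Main results}
The system is
\begin{equation}\label{eq}
u_t-\dv\bigl(b(z)\mA(z,\na u)\bigr)=-\dv\mA(z,F)\quad\text{in }C_R.
\end{equation}
We always assume that $H(z,|F|)\in L^1(C_R)$, that $0<\nu\le b\le L$, and that for some $\alpha\in(0,1]$
\begin{equation}\label{gap}
2\le p<q\le p+\tfrac{2\alpha}{n+2},\qquad a\ge0,\qquad |a(x,t)-a(y,s)|\le[a]_\alpha\bigl(|x-y|^\alpha+|t-s|^{\alpha/2}\bigr).
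\end{equation}
Let $\omega(r)$ be the supremum of $\fint_E|b-b_E|\,dz$ over all $E=B_s(x)\times J\subset C_R$, where $s\le r$ and $J$ is an interval with $|J|\le2s^2$. Let $\bar\omega(r)$ be the same supremum over the sets $E=(B_s(x)\times J)\cap C_R$ with $x\in D_R$, $s\le r$ and $|J|\le s^2$. The VMO hypothesis of \cite{K} is $\bar\omega(0^+)=0$. It implies $\omega(0^+)=0$, because $\omega(r)\le2^{n+1}\bar\omega(2r)$.

\begin{definition}
A \emph{weak solution} is a map $u\in L^\infty(I_R;L^2(D_R,\RR^N))\cap L^1(I_R;W^{1,1}(D_R,\RR^N))$ with $H(z,|\na u|)\in L^1(C_R)$ that satisfies \eqref{eq} in distributions. It has \emph{zero boundary values} if $u\in L^1(I_R;W_0^{1,1}(D_R,\RR^N))$ and $\fint_{-R^2}^{-R^2+\tau}\int_{D_R}|u|^2\,dx\,dt\to0$ as $\tau\to0^+$.
\end{definition}

As in \cite{K}, we abbreviate
\begin{align*}
\data_g&=(n,N,p,q,\alpha,\nu,L,[a]_\alpha,R,\|H(z,|F|)\|_1),\\
\data&=(\data_g,\|u\|_{L^\infty(I_R;L^2(D_R))},\|H(z,|\na u|)\|_1).
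\end{align*}
Constants depend on norms and moduli only through upper bounds for them. We first state the regularity theorem that we quote.

\begin{theorem}[{\cite[Theorem 2.2]{DSS}}, constant coefficients]\label{lip}
Let $\mu\in[0,1]$, $b_0\in[\nu,L]$ and $\varphi(s)=b_0\bigl(\frac\mu ps^p+\frac{1-\mu}qs^q\bigr)$. Suppose that, in a neighborhood of $\overline{Q_{2r}(z)}$, we have $v\in L^\infty_tL^2_x$, $\varphi(|\na v|)\in L^1$ and
\begin{equation}\label{frozen}
v_t=b_0\dv\bigl(\mu|\na v|^{p-2}\na v+(1-\mu)|\na v|^{q-2}\na v\bigr).
\end{equation}
Then, with $c=c(n,N,p,q)$,
\[
\min\Bigl\{\sup_{Q_r(z)}\varphi(|\na v|)^{\frac n2}|\na v|^{2-n},\ \sup_{Q_r(z)}|\na v|^2\Bigr\}\le c\fint_{Q_{2r}(z)}\bigl(|\na v|^2+\varphi(|\na v|)\bigr)\,dz.
\]
\end{theorem}

The hypotheses of \cite{DSS} hold uniformly in $\mu$ and $b_0$, since $(p-1)\varphi'\le s\varphi''\le(q-1)\varphi'$ and $\varphi(s)/s^2$ is nondecreasing. Moreover, $\varphi(s)\ge\nu s^2/q$ for $s\ge1$. Hence there is $M=M(n,N,p,q,\nu,L)\ge1$ such that every local solution of \eqref{frozen} in $Q_4$ satisfies
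\begin{equation}\label{M}
\fint_{Q_4}\bigl(\mu|\na v|^p+(1-\mu)|\na v|^q\bigr)\,dz\le1\quad\Longrightarrow\quad\sup_{Q_2}|\na v|\le M.
\end{equation}

The main theorem is the following local estimate.

\begin{theorem}\label{main}
Assume $\omega(0^+)=0$ and $H(z,|F|)\in L^{1+\varepsilon_0}(C_R)$ for some $\varepsilon_0>0$, and let $u$ be a weak solution of \eqref{eq}. There is $\rho_0=\rho_0(\data,\|a\|_\infty,\varepsilon_0,\|H(z,|F|)\|_{1+\varepsilon_0})\in(0,1)$ such that
\[
\fint_{Q_\rho(z_0)}H(z,|\na u|)^\sigma\,dz\le c\Bigl(\fint_{Q_{2\rho}(z_0)}H(z,|\na u|)\,dz\Bigr)^{\frac{q(\sigma-1)}2+1}+c\Bigl(\fint_{Q_{2\rho}(z_0)}H(z,|F|)^\sigma\,dz+1\Bigr)^{\frac q2}
\]
whenever $\sigma\in(1,\infty)$, $\rho\in(0,\rho_0)$ and $Q_{2\rho}(z_0)\subset C_{R/2}$. The constant $c$ depends only on $n,N,p,q,\alpha,\nu,L$, $[a]_\alpha$, $\|a\|_\infty$, $\varepsilon_0$, $\omega$ and $\sigma$.
\end{theorem}

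\begin{remark}
Taking for $\varepsilon_0$ the number $\varepsilon_0(\data)$ used in \cite{K} gives \cite[Theorem 2.3]{K}, without its hypothesis $\inf a>0$. The dependence on the VMO modulus is not displayed in \cite{K}. Here it enters only through \eqref{gamma}. It can be moved from $c$ to $\rho_0$ by requiring $\omega(\rho_0)\le\delta$ instead, in which case $\rho_0$ also depends on $\sigma$.
\end{remark}

The global estimates are consequences of the local one.

\begin{theorem}\label{global}
Assume $\inf a>0$ and $\bar\omega(0^+)=0$, and let $u$ be a weak solution of \eqref{eq} with zero boundary values. If $1<1+\varepsilon_0\le\sigma<\infty$ and $H(z,|F|)\in L^\sigma(C_R)$, then
\[
\fint_{C_R}H(z,|\na u|)^\sigma\,dz\le c\Bigl(\fint_{C_R}H(z,|F|)^\sigma\,dz+1\Bigr)^{\frac q2}
\]
with $c=c(\data_g,\|a\|_\infty,\bar\omega,\sigma,\varepsilon_0,\|H(z,|F|)\|_{1+\varepsilon_0})$.
\end{theorem}

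\begin{corollary}\label{cor}
Theorem~\ref{global} also holds when $\inf a=0$.
\end{corollary}

For $\sigma$ in the small range covered by \cite{KKM}, the global constant in \cite{K} does not involve $\|H(z,|F|)\|_{1+\varepsilon_0}$. That refinement is the theorem of \cite{KKM} applied after reflection, and we do not reprove it.

\section{Comparison estimate}\label{sec3}

Intrinsic scaling puts a factor in front of the $p$-Laplace part. In this section we therefore allow
\[
H(z,s)=\mu s^p+a(z)s^q,\qquad\mA(z,\xi)=\mu|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi,\qquad 0<\mu\le1,
\]
and consider \eqref{eq} on a cylinder $U$ whose base is a ball or a cube. The assumptions \eqref{gap} and $\nu\le b\le L$ remain in force. Our goal is the following statement.

\begin{proposition}\label{comp}
Let $S=2(2M)^q$. For every $\epsilon>0$ there is $\delta=\delta(n,N,p,q,\alpha,\nu,L,\epsilon)\in(0,\frac12]$ with the following property. If $u$ is a weak solution in $Q_4$ and
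\begin{equation}\label{hyp}
\sup_{Q_4}|\mu+a-1|\le\delta,\qquad\fint_{Q_4}|b-b_{Q_4}|\,dz\le\delta,\qquad\fint_{Q_4}\bigl(H(z,|\na u|)+\delta^{-1}H(z,|F|)\bigr)\,dz\le1,
\end{equation}
then
\[
\int_{Q_1\cap\{H(z,|\na u|)>S\}}H(z,|\na u|)\,dz\le\epsilon|Q_1|.
\]
\end{proposition}

We use the elementary inequality
\begin{equation}\label{mono}
(\mA(z,\xi)-\mA(z,\xi'))\cdot(\xi-\xi')\ge2^{2-q}H(z,|\xi-\xi'|)
\end{equation}
and the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DB}: if $g$ vanishes on the lateral boundary of $U$, then
\begin{equation}\label{sob}
\|g\|_{p_*}\le c\Bigl(\sup_t\int|g|^2\,dx\Bigr)^{\frac1{n+2}}\|\na g\|_p^{\frac n{n+2}},\qquad p_*=\frac{p(n+2)}n>q.
\end{equation}

Let $X$ be the space with norm $\|g\|_p+\|a^{1/q}g\|_q$. We call $A$ a \emph{flux} if $A=A'+a^{1/q}A''$ with $A'\in L^{p'}$ and $A''\in L^{q'}$. A flux belongs to $L^{q'}$ and acts continuously on $X$. A weak solution has $\na u\in X$, lies in $L^{p_*}_{\rm loc}$ by the Poincar\'e inequality and \eqref{sob}, and satisfies $u_t=\dv A$ with the flux
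\begin{equation}\label{flux}
A=b\mA(z,\na u)-\mA(z,F).
\end{equation}
Splitting \eqref{flux} into its $p$-part and its $q$-part gives
\begin{equation}\label{fluxbound}
|A'|^{p'}+|A''|^{q'}\le c(p,q,L)\bigl(H(z,|\na u|)+H(z,|F|)\bigr).
\end{equation}

The first lemma justifies testing with functions of $u$. It is classical when $\inf a>0$.

\begin{lemma}\label{identity}
Let $u\in L^q_{\rm loc}(U,\RR^N)$ satisfy $\na u\in X$ and $u_t=\dv A$ for some flux $A$. If $\phi\in C_0^\infty(U)$ and $\Psi\in C^2(\RR^N)$ has bounded Hessian, then
\[
\int_U\Psi(u)\phi_t\,dz=\int_UA\cdot\na\bigl(\phi D\Psi(u)\bigr)\,dz.
\]
\end{lemma}

\begin{proof}
Let $g_\vartheta$ be the convolution of $g$ with $\vartheta^{-n-2}\eta(x/\vartheta,t/\vartheta^2)$, where $\eta\ge0$ is an even mollifier supported in $Q_1$. For $z'\in Q_\vartheta(z)$ we have $a(z)^{1/q}\le a(z')^{1/q}+c\vartheta^{\alpha/q}$. Thus, for compactly supported $g\in X$ and small $\vartheta$, Young's convolution inequality gives
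\[
\|a^{1/q}g_\vartheta\|_q\le\|a^{1/q}g\|_q+c\,\vartheta^{\frac\alpha q-(n+2)(\frac1p-\frac1q)}\|g\|_p.
\]
The exponent of $\vartheta$ is nonnegative, since $(n+2)(q-p)\le2\alpha\le p\alpha$. So mollification is locally bounded on $X$, uniformly in $\vartheta$. Bounded functions are dense in $X$, and hence $g_\vartheta\to g$ locally in $X$ for every $g\in X$.

Testing the equation with $(\phi D\Psi(u_\vartheta))_\vartheta$ gives
\[
\int_U\Psi(u_\vartheta)\phi_t\,dz=\int_UA\cdot\bigl(\phi D^2\Psi(u_\vartheta)\na u_\vartheta+D\Psi(u_\vartheta)\otimes\na\phi\bigr)_\vartheta\,dz.
\]
Locally, $u_\vartheta\to u$ in $L^q$ and $\na u_\vartheta\to\na u$ in $X$. By dominated convergence, the expression in parentheses tends to $\na(\phi D\Psi(u))$ in $X$. By the uniform bound, so does its mollification.
\end{proof}

\begin{lemma}\label{energy}
Let $u$ be a weak solution in $U$ with flux \eqref{flux}. For $\kappa\in[0,1]$ and $0\le\phi\in C_0^\infty(U)$,
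\begin{multline*}
\sup_t\int\phi|u|^{2+\kappa}\,dx+\int_U\phi|u|^\kappa H(z,|\na u|)\,dz\\
\le c(p,q,\nu)\int_U\bigl(|u|^{2+\kappa}|\phi_t|+|A||u|^{1+\kappa}|\na\phi|+\phi|u|^\kappa H(z,|F|)\bigr)\,dz.
\end{multline*}
\end{lemma}

\begin{proof}
For $k>0$, put $\psi(s)=\bigl(\frac{ks}{k+s}\bigr)^\kappa$ and $\Psi(y)=\int_0^{|y|}s\psi(s)\,ds$. Then $D\Psi(y)=\psi(|y|)y$. Since $0\le s\psi'\le\psi$, the eigenvalues of $D^2\Psi(y)$ lie between $\psi(|y|)$ and $2\psi(|y|)$. As $\mA(z,\xi)$ is a nonnegative multiple of $\xi$, Young's inequality yields
\begin{align*}
A\cdot\na(D\Psi(u))&\ge\psi(|u|)\bigl(\nu H(z,|\na u|)-2|\mA(z,F)||\na u|\bigr)\\
&\ge\psi(|u|)\bigl(\tfrac\nu2H(z,|\na u|)-cH(z,|F|)\bigr).
\end{align*}
Apply Lemma~\ref{identity} with $\phi$ multiplied by smooth approximations of $\one_{\{t<\tau\}}$. For a.e.\ $\tau$ we get
\[
\int(\phi\Psi(u))(x,\tau)\,dx+\int_{\{t<\tau\}}\phi A\cdot\na(D\Psi(u))\,dz=\int_{\{t<\tau\}}\bigl(\Psi(u)\phi_t-A\cdot(D\Psi(u)\otimes\na\phi)\bigr)\,dz.
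\]
Combine the two displays and let $k\to\infty$, noting that $\psi(s)$ increases to $s^\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comp}]
Suppose the assertion fails for some $\epsilon$. Then there are solutions $u_k$, with data $\mu_k,a_k,b_k,F_k$, that satisfy \eqref{hyp} with $\delta=1/k$, $k\ge2$, and violate the conclusion. Write $H_k,\mA_k,A_k$ for the corresponding objects. By \eqref{hyp},
\begin{equation}\label{growth}
\tfrac12\min\{s^p,s^q\}\le H_k(z,s)\le2\max\{s^p,s^q\}.
\end{equation}
We pass to subsequences without relabeling. We may assume that $\mu_k\to\mu_0\in[0,1]$, that $a_k\to a_0=1-\mu_0$ uniformly, and that $b_k$ tends a.e.\ to a constant $b_0\in[\nu,L]$. Set $\mA_0(\xi)=\mu_0|\xi|^{p-2}\xi+a_0|\xi|^{q-2}\xi$.

\emph{Step 1: Compactness.} By \eqref{hyp}, \eqref{fluxbound} and \eqref{growth}, the norms
\[
\|\na u_k\|_p,\qquad\|a_k^{1/q}\na u_k\|_q,\qquad\|A_k'\|_{p'},\qquad\|A_k''\|_{q'}
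\]
are bounded. Fix $\eta\in C_0^\infty(B_4)$ with integral one. The function $t\mapsto\int u_k\eta\,dx$ has derivative $-\int A_k\na\eta\,dx$, which is bounded in $L^1(I_4)$. After subtracting a constant from $u_k$, this function is therefore bounded uniformly in $k$. By the Poincar\'e inequality, $u_k$ is bounded in $L^p(I_4;W^{1,p}(B_4))$. Also, $\partial_tu_k$ is bounded in $L^{q'}(I_4;W^{-1,q'}(B_4))$. The Aubin--Lions lemma \cite[Chapter 1, Theorem 5.1]{Lions} gives $u_k\to v$ in $L^p(Q_4)$.

Let $\zeta\in C_0^\infty(Q_4)$ and $Y_k=\sup_t\int\zeta^2|u_k|^2\,dx<\infty$. Lemma~\ref{energy} with $\kappa=0$ and $\phi=\zeta^2$, followed by \eqref{sob}, gives
\[
Y_k\le c_\zeta\bigl(1+\|A_k\|_{q'}\|\zeta u_k\|_q\bigr)\le c_\zeta\bigl(1+Y_k^{1/(n+2)}\bigr).
\]
Thus $u_k$ is locally bounded in $L^\infty_tL^2_x$ and in $L^{p_*}$. Since $q<p_*$, it follows that $u_k\to v$ in $L^q_{\rm loc}(Q_4)$, and $v$ is locally in $L^\infty_tL^2_x$.

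Moreover, $\na u_k\rightharpoonup\na v$ in $L^p$ and $a_k^{1/q}\na u_k\rightharpoonup a_0^{1/q}\na v$ in $L^q$, so
\begin{equation}\label{limit}
\fint_{Q_4}\bigl(\mu_0|\na v|^p+a_0|\na v|^q\bigr)\,dz\le1.
\end{equation}
Taking weak limits of $A_k'$ and $A_k''$, we find that $A_k\rightharpoonup A$ in $L^{q'}$, where $A$ is a flux for the coefficient $a_0$ and $v_t=\dv A$. In particular, $A\cdot\na v\in L^1(Q_4)$.

\emph{Step 2: Convergence of the energies.} Let $0\le\phi\in C_0^\infty(Q_4)$. Lemma~\ref{identity} with $\Psi(y)=\frac12|y|^2$ applies to $u_k$ and to $v$. Therefore
\begin{align*}
\int\phi A_k\cdot\na u_k\,dz&=\int\bigl(\tfrac12|u_k|^2\phi_t-A_k\cdot(u_k\otimes\na\phi)\bigr)\,dz\\
&\longrightarrow\int\bigl(\tfrac12|v|^2\phi_t-A\cdot(v\otimes\na\phi)\bigr)\,dz=\int\phi A\cdot\na v\,dz.
\end{align*}
For $j>0$, consider the bounded field $\xi_j=\na v\,\one_{\{|\na v|\le j\}}$. By \eqref{mono},
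\[
2^{2-q}\nu H_k(z,|\na u_k-\xi_j|)\le\bigl(A_k-b_k\mA_k(z,\xi_j)+\mA_k(z,F_k)\bigr)\cdot(\na u_k-\xi_j).
\]
Multiply by $\phi$, integrate, and let $k\to\infty$. The term containing $F_k$ tends to zero by H\"older's inequality, applied separately to its $p$-part and its $q$-part. By bounded convergence, $b_k\mA_k(z,\xi_j)\to b_0\mA_0(\xi_j)$ in $L^{p'}$. Hence
\begin{equation}\label{key}
\begin{split}
2^{2-q}\nu\limsup_{k\to\infty}\int\phi H_k(z,|\na u_k-\xi_j|)\,dz&\le\int\phi\bigl(A-b_0\mA_0(\xi_j)\bigr)\cdot(\na v-\xi_j)\,dz\\
&=\int_{\{|\na v|>j\}}\phi A\cdot\na v\,dz.
\end{split}
\end{equation}

\emph{Step 3: Conclusion.} As $j\to\infty$, the right side of \eqref{key} tends to zero and $\xi_j\to\na v$ in measure. By \eqref{growth} and Chebyshev's inequality, $\na u_k\to\na v$ locally in measure. Likewise $F_k\to0$ in measure. So $A_k\to b_0\mA_0(\na v)$ locally in measure, and the weak limit $A$ equals $b_0\mA_0(\na v)$. Thus $v$ solves \eqref{frozen} with $\mu=\mu_0$. By \eqref{M} and \eqref{limit}, $|\na v|\le M$ in $Q_2$.

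Now use \eqref{key} with $j=M$ and with $\phi\in C_0^\infty(Q_2)$ equal to one on $Q_1$. The right side vanishes, so
\[
\int_{Q_1}H_k(z,|\na u_k-\na v|)\,dz\longrightarrow0.
\]
At a point of $Q_1$ where $H_k(z,|\na u_k|)>S$, \eqref{growth} gives $|\na u_k|>2M$, and hence $|\na u_k|\le2|\na u_k-\na v|$. Consequently
\[
\epsilon|Q_1|<\int_{Q_1\cap\{H_k(z,|\na u_k|)>S\}}H_k(z,|\na u_k|)\,dz\le2^q\int_{Q_1}H_k(z,|\na u_k-\na v|)\,dz\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec4}

We return to $\mu=1$ and assume the hypotheses of Theorem~\ref{main}. The next lemma determines $\rho_0$.

\begin{lemma}\label{decay}
There are $\beta=\beta(n,p,q,\varepsilon_0)>0$ and $\rho_0\in(0,1)$, the latter with the dependence stated in Theorem~\ref{main}, such that
\[
\int_{Q_r(w)}\bigl(H(z,|\na u|)+H(z,|F|)\bigr)\,dz\le r^\beta\qquad\text{for all }w\in C_{R/2}\text{ and }0<r\le\rho_0.
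\]
\end{lemma}

\begin{proof}
Let $C$ denote constants with the dependence allowed for $\rho_0$. We have $\|A\|_{q'}\le C$ by \eqref{fluxbound}, and $\|u\|_{L^{p_*}(C_{7R/8})}\le C$ by the Poincar\'e inequality and \eqref{sob}. Choose $\kappa\in(0,1]$ with $q(1+\kappa)\le p_*$ and $\kappa(1+1/\varepsilon_0)\le p_*$. Lemma~\ref{energy} and H\"older's inequality give
\[
\sup_{t\in I_{3R/4}}\int_{D_{3R/4}}|u|^{2+\kappa}\,dx\le C.
\]

Let $w=(y,s)$, $\theta=\frac1q-\frac1{p_*}\in(0,1)$ and $E=B_{2r^\theta}(y)\times I_{2r}(s)$. If $\rho_0$ is small in terms of $R$ and $\theta$, then $E\subset C_{3R/4}$ and $|E|\le cr^2$. Take a cutoff $\phi\in C_0^\infty(E)$ equal to one on $Q_r(w)$, with $|\na\phi|\le cr^{-\theta}$ and $|\phi_t|\le cr^{-2}$. By the unweighted case of Lemma~\ref{energy} and H\"older's inequality, the integral in the statement is at most
\begin{multline*}
c\sup_{t\in I_{2r}(s)}\int_{B_{2r^\theta}(y)}|u|^2\,dx+cr^{-\theta}\|A\|_{q'}\|u\|_{L^{p_*}(E)}|E|^\theta+c\|H(z,|F|)\|_{1+\varepsilon_0}|E|^{\frac{\varepsilon_0}{1+\varepsilon_0}}\\
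\le C\Bigl(r^{\frac{\theta n\kappa}{2+\kappa}}+r^\theta+r^{\frac{2\varepsilon_0}{1+\varepsilon_0}}\Bigr).
\end{multline*}
Let $2\beta$ be the least of these three exponents, and require $3C\rho_0^\beta\le1$.
\end{proof}

Fix $\sigma>1$. Put $\epsilon=\frac14\,5^{-n-2}(4S)^{1-\sigma}$, take $\delta$ from Proposition~\ref{comp}, and choose $\gamma\in(0,1)$ so that
\begin{equation}\label{gamma}
\omega(\gamma)\le\delta\qquad\text{and}\qquad40[a]_\alpha\Bigl(\frac{\gamma^\beta}{\delta|Q_1|}\Bigr)^{\frac\alpha{n+2}}\le\delta.
\end{equation}
These numbers depend only on the quantities allowed for $c$ in Theorem~\ref{main}.

\subsection{Stopping time argument}
Let $\rho<\rho_0$ and $Q_{2\rho}(z_0)\subset C_{R/2}$, and write
\[
h=H(z,|\na u|),\qquad f=\delta^{-1}H(z,|F|),\qquad\la_0^2=1+\fint_{Q_{2\rho}(z_0)}(h+f)\,dz.
\]
Given $\rho\le r_1<r_2\le2\rho$, set $\ell=\gamma(r_2-r_1)\le\min\{\gamma,\rho\}$ and fix a level
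\[
\La>\La_1=(1+\|a\|_\infty)\Bigl(\Bigl(\frac{40\rho}\ell\Bigr)^{n+2}\la_0^2\Bigr)^{\frac q2}.
\]
For $w=(y,s)\in Q_{r_1}(z_0)$, define $\la_w$ by $H(w,\la_w)=\La$. Then $\la_w>1$, so $\la_w^2\le\La\le(1+\|a\|_\infty)\la_w^q$. In particular, $\la_w^2>(40\rho/\ell)^{n+2}\la_0^2$. We use only the cylinders
\[
G_r(w)=B_r(y)\times\Bigl(s-\frac{\la_w^2}\La r^2,\ s+\frac{\la_w^2}\La r^2\Bigr),\qquad0<r\le\ell.
\]
They satisfy $G_r(w)\subset Q_r(w)\subset Q_{r_2}(z_0)$ and $\La|G_r(w)|=\la_w^2r^{n+2}|Q_1|$. Let $W$ be the set of parabolic Lebesgue points $w\in Q_{r_1}(z_0)$ of $h$ with $h(w)>\La$.

\begin{lemma}\label{stop}
For each $w\in W$ there is $r_w\in(0,\ell/20)$ such that
\begin{gather}
\fint_{G_{r_w}(w)}(h+f)\,dz=\La,\qquad\fint_{G_{20r_w}(w)}(h+f)\,dz\le\La,\label{s1}\\
|H(z,\la_w)-\La|\le\delta\La\quad\text{for all }z\in Q_{20r_w}(w),\label{s2}\\
\int_{G_{5r_w}(w)\cap\{h>S\La\}}h\,dz\le5^{n+2}\epsilon\La|G_{r_w}(w)|.\label{s3}
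\end{gather}
\end{lemma}

\begin{proof}
The mean of $h+f$ over $G_r(w)$ is continuous in $r$. It exceeds $\La$ for small $r$, because $G_r(w)$ occupies a fixed fraction of $Q_r(w)$. For $\ell/20\le r\le\ell$ it is at most $\La\la_w^{-2}(2\rho/r)^{n+2}\la_0^2<\La$. The largest radius $r_w$ at which it equals $\La$ therefore satisfies \eqref{s1}.

By \eqref{s1} and Lemma~\ref{decay},
\[
\la_w^2r_w^{n+2}|Q_1|=\int_{G_{r_w}(w)}(h+f)\,dz\le\delta^{-1}\gamma^\beta.
\]
For $z\in Q_{20r_w}(w)$, we deduce from \eqref{gap} and \eqref{gamma} that
\[
|H(z,\la_w)-\La|\le40[a]_\alpha r_w^\alpha\la_w^q\le40[a]_\alpha\bigl(\la_w^2r_w^{n+2}\bigr)^{\frac\alpha{n+2}}\la_w^p\le\delta\La,
\]
which is \eqref{s2}.

Finally, let $r=5r_w$, $\la=\la_w$ and $T(x,t)=(y+rx,s+\la^2\La^{-1}r^2t)$. The map $T$ sends $Q_1$ onto $G_{5r_w}(w)$ and $Q_4$ onto $G_{20r_w}(w)$. The function $\tilde u=(r\la)^{-1}u\circ T$ is a weak solution in $Q_4$, in the sense of Section~\ref{sec3}, with
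\[
\tilde\mu=\frac{\la^p}\La,\qquad\tilde a=\frac{\la^q}\La\,a\circ T,\qquad\tilde b=b\circ T,\qquad\tilde F=\frac{F\circ T}\la.
\]
Its energy density is $\tilde H(z,|\na\tilde u|)=h(Tz)/\La$, and $\tilde\mu+\tilde a(z)=H(Tz,\la)/\La$. The three conditions in \eqref{hyp} follow from \eqref{s2}, \eqref{gamma} and \eqref{s1}, respectively. Proposition~\ref{comp} gives \eqref{s3}.
\end{proof}

\subsection{Vitali type covering argument}
The usual greedy selection, by dyadic size of the radii, yields countably many disjoint cylinders $G_i=G_{r_{w_i}}(w_i)$, $w_i\in W$, with the following property. For every $z\in W$, the cylinder $G_{r_z}(z)$ meets a selected cylinder $G_{r_w}(w)$ with $r_z\le2r_w$.

For such a pair, $z\in Q_{3r_w}(w)$. By \eqref{s2} we have $H(z,\sqrt2\la_w)\ge2H(z,\la_w)\ge\La$, so $\la_z^2\le2\la_w^2$. The time coordinates of $z$ and $w$ thus differ by less than
\[
\La^{-1}(\la_z^2r_z^2+\la_w^2r_w^2)\le9\La^{-1}\la_w^2r_w^2.
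\]
Hence $z\in G_{5r_w}(w)$, and the cylinders $G_{5r_{w_i}}(w_i)$ cover $W$.

Set $g=h\one_{\{h>\La/4\}}+f\one_{\{f>\La/4\}}$. Since $h+f\le g+\La/2$, \eqref{s1} gives $\La|G_i|\le2\int_{G_i}g\,dz$. Summing \eqref{s3} over $i$, we obtain
\begin{equation}\label{level}
\int_{Q_{r_1}(z_0)\cap\{h>S\La\}}h\,dz\le2\cdot5^{n+2}\epsilon\int_{Q_{r_2}(z_0)}\bigl(h\one_{\{h>\La/4\}}+f\one_{\{f>\La/4\}}\bigr)\,dz\qquad(\La>\La_1).
\end{equation}

\subsection{Completion of the proof}
We may assume $f\in L^\sigma(Q_{2\rho}(z_0))$. For $k>0$, let
\[
Y(r)=\int_{Q_r(z_0)}h\min\{h,k\}^{\sigma-1}\,dz<\infty.
\]
Multiply the left side of \eqref{level} by $(\sigma-1)S^{\sigma-1}\La^{\sigma-2}$ and integrate over $0<\La<k/S$. By Fubini's theorem, the result is $Y(r_1)$. We use \eqref{level} for $\La>\La_1$ and the trivial bound $\int_{Q_{2\rho}(z_0)}h\,dz$ for $\La\le\La_1$. Since $2\cdot5^{n+2}(4S)^{\sigma-1}\epsilon=\frac12$, this gives
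\[
Y(r_1)\le\frac12Y(r_2)+\frac12\int_{Q_{2\rho}(z_0)}f^\sigma\,dz+(S\La_1)^{\sigma-1}\int_{Q_{2\rho}(z_0)}h\,dz.
\]
Here $(S\La_1)^{\sigma-1}=c\bigl(\frac\rho{r_2-r_1}\bigr)^m\la_0^{q(\sigma-1)}$ with $m=q(n+2)(\sigma-1)/2$. Iterate along the radii $(2-\tau^i)\rho$, $i\ge0$, where $\tau^m=\frac34$. The resulting geometric series converge. Letting $k\to\infty$, we find
\[
\fint_{Q_\rho(z_0)}h^\sigma\,dz\le c\la_0^{2d}+c\fint_{Q_{2\rho}(z_0)}f^\sigma\,dz,\qquad d=\frac{q(\sigma-1)}2+1.
\]
Because $d\le q\sigma/2$, Jensen's inequality gives
\[
\la_0^{2d}\le c\Bigl(\fint_{Q_{2\rho}(z_0)}h\,dz\Bigr)^d+c\Bigl(\fint_{Q_{2\rho}(z_0)}f^\sigma\,dz+1\Bigr)^{\frac q2}.
\]
Since $q\ge2$ and $f=\delta^{-1}H(z,|F|)$, Theorem~\ref{main} follows.\qed

\section{The proof of Theorem~\ref{global}}

\subsection{Extension by reflection}
This subsection allows $\inf a=0$. Extend $a$ and $b$ to $\RR^{n+1}$ by repeated even reflection in the faces of $C_R$. This preserves $[a]_\alpha$, $\|a\|_\infty$, $\nu$ and $L$. Consider $E=B_s(x)\times J$ with $s\le R$ and $|J|\le2s^2$. The reflections fold $E$, at most $2^{n+1}$-to-one, into a set $E'$ that is admissible for $\bar\omega(2s)$ and has $|E'|\le2^n|E|$. So the extended $b$ satisfies $\omega(r)\le4^{n+1}\bar\omega(2r)$ for $r\le R$.

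Suppose that $u\in L^\infty_tL^2_x$ has zero boundary values, $\na u\in X$, and $u_t=\dv A$ in $D_R\times(-R^2,t_1)$ for a flux $A$. Extend $u$ and $A$ by zero for $t<-R^2$. For each $\mR$ in the group generated by the reflections in the faces of $D_R$, with linear part $O_\mR$, set
\[
u(\mR x,t)=(\det O_\mR)\,u(x,t),\qquad A(\mR x,t)=(\det O_\mR)\,A(x,t)O_\mR.
\]
As $u$ has zero lateral trace, the extension is weakly differentiable in $x$, and $\na u$ transforms like $A$. Testing the extended equation with $\varphi$ amounts to testing the original one with $\sum_\mR(\det O_\mR)\varphi(\mR x,t)$. This function is admissible, because it is smooth and vanishes on $\partial D_R$, and $u$ has zero initial values. Hence $u_t=\dv A$ in $\RR^n\times(-\infty,t_1)$.

The extension is $4R$-periodic in each $x_i$. Choose $\zeta\in C_0^\infty(\RR^n)$ whose translates by $4R\mathbb Z^n$ sum to one. Apply Lemma~\ref{identity} with $\Psi(y)=\frac12|y|^2$ and with $\phi$ equal to $\zeta$ times a cutoff in time. The term containing $\na\zeta$ vanishes by periodicity, and we obtain
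\begin{equation}\label{ge}
\frac12\int_{D_R}|u(x,\tau)|^2\,dx+\int_{-R^2}^\tau\int_{D_R}A\cdot\na u\,dx\,dt=0\qquad\text{for a.e. }\tau\in(-R^2,t_1).
\end{equation}

\subsection{Application of the local estimate}
Let $u$ be as in Theorem~\ref{global}, and put $F=0$ for $t\notin I_R$. Since $\inf a>0$, the operator is monotone and coercive with $q$-growth. The problem with zero boundary values therefore has a solution in $D_R\times(-R^2,16R^2)$; see \cite[Chapter 2]{Lions}. This solution continues $u$, by \eqref{mono} and \eqref{ge} applied to the difference. Reflecting it as above, with $F$ transformed like $A$, gives a weak solution in $C_{4R}$.

By \eqref{ge} and Young's inequality,
\[
\sup_{t\in I_{4R}}\int_{D_{4R}}|u|^2\,dx+\int_{C_{4R}}H(z,|\na u|)\,dz\le c\int_{C_R}H(z,|F|)\,dz.
\]
So $\data_g$ controls the $\data$ of the extension. Apply Theorem~\ref{main} in $C_{4R}$ to a finite cover of $C_R$ by cylinders $Q_\rho(z_0)$, with $z_0\in C_R$ and $\rho=\frac12\min\{\rho_0,R\}$. In each of these estimates, the last display bounds the first term on the right by an admissible constant. Summing them proves the theorem.\qed

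\section{Proof of Corollary~\ref{cor}}

For $m,l\in\mathbb N$, put $F_m=F\one_{\{|F|\le m\}}$. Let $u_{m,l}$ be the solution with zero boundary values for the coefficient $a+1/l$ and the source $F_m$. For fixed $m$, Theorem~\ref{global} with a large exponent bounds $\na u_{m,l}$ in $L^{(q-1)p'}(C_R)$, uniformly in $l$. We can therefore choose $l=l(m)\ge m^{q-p}$ so that, with $u_m=u_{m,l}$, the field
\[
E_m=l^{-1}\bigl(b|\na u_m|^{q-2}\na u_m-|F_m|^{q-2}F_m\bigr)
\]
satisfies $\|E_m\|_{p'}\le1/m$. We have
\[
(u-u_m)_t=\dv\bigl(b(\mA(z,\na u)-\mA(z,\na u_m))-\mA(z,F-F_m)-E_m\bigr).
\]
By \eqref{ge}, \eqref{mono} and Young's inequality,
\[
\int_{C_R}H(z,|\na u-\na u_m|)\,dz\le c\int_{C_R}\bigl(H(z,|F-F_m|)+|E_m|^{p'}\bigr)\,dz\longrightarrow0.
\]
The choice of $l$ also gives $|F_m|^p+(a+1/l)|F_m|^q\le2H(z,|F|)$. Thus Theorem~\ref{global} yields the desired bound for $H(z,|\na u_m|)$, with a constant independent of $m$. Fatou's lemma along an a.e.\ convergent subsequence gives it for $H(z,|\na u|)$.\qed

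\end{document}
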